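\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,geometry,enumitem,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\alph*)},topsep=.3em,itemsep=.1em}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\Tor}{\mathcal{T}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coev}{coev}

\title{\textbf{A short proof that Torelli trivial modular fusion categories are exactly the pointed ones}}
\author{Claude}
\date{Autonomous unpublished manuscript}

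\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Chang, Ng and Wang: in any given genus $g\ge 3$, the mapping class group representation of a modular fusion category $\cC$ factors through $\Sp(2g,\bZ)$ if and only if $\cC$ is pointed, and in that case it does so in every genus. If $\cC$ is not pointed, one picture exhibits an element of the Torelli group that changes the label of a handle. If $\cC$ is pointed, linking numbers show that the Torelli group commutes with all curve operators. The proof uses no generating set of the Torelli group and no formula for the action of a Dehn twist.
\end{abstract}

\tableofcontents

\section{Introduction}

The Reshetikhin--Turaev theory of a modular fusion category $\cC$ contains, for each $g\ge1$, a projective representation $\rho_g$ of the mapping class group $\Mod(\Sigma_g)$ \cite{Tur10}. A basic question is when $\rho_g$ sees only the action on homology, that is, when it kills the Torelli group $\Tor_g$. This happens in abelian Chern--Simons theory \cite{Sti08,GU10}. For the Drinfeld double of a finite group $G$ and $g\ge3$, Fjelstad and Fuchs \cite{FF20} showed that it happens exactly when $G$ is abelian. M\"uller and Woike \cite[Prop.~6.7]{MW25} found a criterion for it to happen in all genera at once, without assuming semisimplicity. Chang, Ng and Wang \cite[Thm.~3.3]{CNW26} then proved that it happens in a single genus $g\ge 3$ if and only if it happens in all genera, if and only if $\cC$ is pointed.

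The proof in \cite{CNW26} rests on the theorems of Birman, Powell and Johnson \cite{Bir71,Pow78,Joh79}, which provide a normal generator of $\Tor_g$, of one kind for $g=2$ and of another for $g\ge3$. The eigenvalues of these generators are computed with the Kirby color, and the labels that can occur in an eigenvector are determined. The resulting conditions on the twists are compared across genera, and are shown to put each $a\ot a^*$ in the M\"uger center.

In this paper, we reprove the full statement of \cite[Thm.~3.3]{CNW26} as Theorem~\ref{thm:main}, without any of these steps. Both directions use the decomposition of the state space according to the labels of the handles. In Lemma~\ref{lem:move}, we apply a Dehn twist of a planar surface to a dumbbell graph whose middle edge is colored by $y\ne\one$. The edge gets wrapped around an empty handle, so the label of that handle changes, and no scalar needs to be computed. In Lemmas~\ref{lem:hom} and~\ref{lem:pointed}, we show that for a pointed category an arbitrary element of $\Tor_g$ acts as a scalar, by an argument that is the same for all $g\ge1$. The separate results of \cite{CNW26} on genus $2$, isotropic adjoint subcategories and $2$-Engel groups are not discussed here.

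The mapping class in Lemma~\ref{lem:move} is a genus one bounding pair map, as in \cite{FF20,CNW26}. What differs from \cite{CNW26} is its position: its two curves do not bound discs in the handlebody, so it is seen to move a summand instead of being diagonalized. The closest precedent we know is \cite{FF20}, where such a map is shown to move a flat $G$-bundle. The idea of Lemmas~\ref{lem:hom} and~\ref{lem:pointed} is classical. It is the characterization of the Weil representation by its action on a Heisenberg group, which is put in skein-theoretic form for the $U(1)$ theory in \cite{GU10} (see also \cite{Kor13}). We carry it out directly for any pointed modular fusion category.

\section{Preliminaries}

This section fixes notation and lists the standard properties of the Reshetikhin--Turaev construction that will be used.

\subsection{Modular fusion categories}

Our references are \cite{EGNO,Tur10}. Throughout, $\cC$ is a modular fusion category over $\bC$ with braiding $\beta$, and $\Irr(\cC)$ is a set of representatives of its simple objects. Each $a\in\Irr(\cC)$ has a dimension $d_a\neq0$ and a twist $\theta_a\ne0$. Modularity means that $\one$ is the only $a\in\Irr(\cC)$ with $\beta_{a,x}\beta_{x,a}=\id$ for all $x\in\Irr(\cC)$. The unit occurs exactly once in $a\ot a^*$, and $\cC$ is \emph{pointed} if $a\ot a^*\cong\one$ for all $a\in\Irr(\cC)$. In that case $\Irr(\cC)$ is an abelian group under $\ot$.

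By a \emph{graph} we mean a $\cC$-colored ribbon graph without free ends. A graph $\Gamma\subset\bR^3$ has an evaluation $\langle\Gamma\rangle\in\bC$. It is invariant under isotopy and respects \emph{local relations}, that is, linear identities between morphisms of $\cC$ applied inside a ball \cite[Ch.~I]{Tur10}.

\subsection{Mapping class group representations}

Fix $g\ge1$. Let $P\subset\bR^2$ be a disc with $g$ holes in a horizontal row, and put
\[
H=P\times[0,1]\subset\bR^3,\qquad \Sigma_g=\partial H .
\]
Let $s_i\subset P$ be the segment going straight down from the $i$-th hole to the outer boundary (see Figure~\ref{fig:dumbbell}). The discs $D_i=s_i\times[0,1]$ cut the handlebody $H$ into a ball. Let $\ell_i$ be a small counterclockwise circle around the $i$-th hole, and let $m_i=\partial D_i$. A graph drawn in $P$ is placed in $P\times\{\frac12\}$ with the blackboard framing. When $\ell_i$ is regarded as a curve on $\Sigma_g$, it is placed in $P\times\{1\}$.

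Let $\bm a=(a_1,\dots,a_g)\in\Irr(\cC)^g$ and $\varphi\in\cC(\one,a_1\ot a_1^*\ot\cdots\ot a_g\ot a_g^*)$. The \emph{standard graph} $G(\bm a,\varphi)$ is drawn in $P$. It has a coupon $\varphi$ above the row of holes, from which $g$ U-shaped strands hang. The $i$-th strand is colored by $a_i$ and passes below the $i$-th hole in the direction of $\ell_i$.

The Reshetikhin--Turaev theory assigns to $\Sigma_g$ a vector space $V$, and to the mapping cylinder of $f\in\Mod(\Sigma_g)$ an invertible operator $O(f)$ on $V$, whose class in $\PGL(V)$ is $\rho_g(f)$. We need the following three properties \cite[Ch.~IV]{Tur10}.

\begin{enumerate}[label={\rm(RT\arabic*)},leftmargin=45pt]
\item Every graph $\Gamma\subset H$ defines a vector $[\Gamma]\in V$, which is invariant under isotopy and respects local relations. The maps $\varphi\mapsto[G(\bm a,\varphi)]$ are injective, and their images $V_{\bm a}$ satisfy
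\[
V=\bigoplus_{\bm a\in\Irr(\cC)^g}V_{\bm a}.
\]
\item If $F$ is an orientation-preserving homeomorphism of $H$, then $O(F|_{\Sigma_g})[\Gamma]$ is a nonzero multiple of $[F(\Gamma)]$.
\item Let $\gamma\subset\Sigma_g$ be an oriented simple closed curve, and let $\gamma_x$ be $\gamma$ framed by the surface and colored by $x\in\Irr(\cC)$. The cylinder over $\Sigma_g$ containing $\gamma_x$ defines the \emph{curve operator} $W_x(\gamma)\colon[\Gamma]\mapsto[\Gamma\cup\gamma_x]$, where $\gamma_x$ is pushed slightly into $H$. For all $f\in\Mod(\Sigma_g)$,
\[
O(f)\,W_x(\gamma)=W_x(f(\gamma))\,O(f).
\]
\end{enumerate}

Property (RT1) amounts to the definition of $V$ (see also \cite[Lem.~4.2, Cor.~4.3]{KR26}). The other two are instances of the naturality and gluing axioms, since in each case the two sides come from homeomorphic cobordisms. There is no anomaly factor in (RT3): such a factor does not depend on the color $x$, and it is $1$ for $x=\one$.

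\begin{lemma}\label{lem:cut}
\leavevmode
\begin{enumerate}
\item Let $\Gamma\subset H$ be a graph transverse to the discs $D_i$. Let $X_i$ be the tensor product of the colors of the strands crossing $D_i$, dualized for the strands that run against $\ell_i$. Then $[\Gamma]$ lies in the sum of those $V_{\bm a}$ for which each $a_i$ is a summand of $X_i$.
\item There is a linear form $\varepsilon$ on $V$ such that $\varepsilon([\Gamma])=\langle\Gamma\rangle$ for all graphs $\Gamma\subset H$.
\end{enumerate}
\end{lemma}

\begin{proof}
At each $D_i$, write $\id_{X_i}$ as a sum of morphisms factoring through simple summands of $X_i$. In each term, what remains away from the discs lies in a ball and can be replaced by one coupon. Thus local relations turn $\Gamma$ into a sum of standard graphs with the labels stated in (a). For (b), use (RT1) to define $\varepsilon$ on standard graphs, and apply the same relations to $\langle\Gamma\rangle$.
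\end{proof}

\subsection{The Torelli group}

The action on $H_1(\Sigma_g,\bZ)$ gives a surjection $\Mod(\Sigma_g)\to\Sp(2g,\bZ)$, whose kernel is the Torelli group $\Tor_g$. Hence $\rho_g$ factors through $\Sp(2g,\bZ)$ if and only if $O(f)$ is a scalar for every $f\in\Tor_g$. The Dehn twist along $\gamma$ acts on homology by the transvection determined by $\pm[\gamma]$, so a product of opposite twists along two homologous curves lies in $\Tor_g$. These facts can be found in \cite[Sec.~6.3]{FM12}, and nothing else about $\Tor_g$ will be needed.

\section{Torelli triviality and pointed categories}

In this section, we prove the two implications separately and combine them in Theorem~\ref{thm:main}.

\subsection{Categories that are not pointed}

\begin{lemma}\label{lem:move}
If $\cC$ is not pointed and $g\ge3$, then $O(f)$ is not a scalar for some $f\in\Tor_g$.
\end{lemma}

\begin{figure}[ht]
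\centering
\begin{tikzpicture}[scale=1.3]
\foreach \sh in {0,5.4}{
\begin{scope}[shift={(\sh,0)}]
  \draw[rounded corners=14pt] (0,-1.45) rectangle (4.2,1.45);
  \foreach \i in {1,2,3}{
    \draw[gray] (\i,-0.12)--(\i,-1.45);
    \node[below] at (\i,-1.45) {$s_{\i}$};
    \draw[fill=gray!40] (\i,0) circle (0.12);
  }
  \node at (3.75,0) {$\cdots$};
  \draw[very thick] (1,0) circle (0.25);
  \draw[very thick] (3,0) circle (0.25);
  \node at (1.32,-0.3) {$a$};
  \node at (3.32,-0.3) {$a$};
  \draw[very thick,blue] (1,0.25) to[out=90,in=200] (2.166,0.559);
  \draw[very thick,blue] (2.366,0.726) to[out=20,in=90] (3,0.25);
  \node[blue] at (3.02,0.8) {$y$};
  \fill (1,0.25) circle (0.05);
  \fill (3,0.25) circle (0.05);
\end{scope}}
\draw[dashed,red,thick] (1.5,0) circle (1);
\node[red] at (0.62,0.85) {$c$};
\draw[very thick,blue] (2.166,0.559)--(2.366,0.726);
\draw[->,thick] (4.45,0)--(5.15,0) node[midway,above] {$t$};
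\begin{scope}[shift={(5.4,0)}]
\draw[very thick,blue] plot[domain=0:1,samples=120]
  ({1.5+(0.87+0.26*\x)*cos(40-360*\x)},{(0.87+0.26*\x)*sin(40-360*\x)});
\end{scope}
\end{tikzpicture}
\caption{The dumbbell misses $s_2$. Its image crosses $s_2$ exactly once.}
\label{fig:dumbbell}
\end{figure}

\begin{proof}
Let $c\subset P$ be the circle around the first two holes shown in Figure~\ref{fig:dumbbell}, and let $t$ be the Dehn twist of $P$ along $c$. Put $F=t\times\id\colon H\to H$ and $f=F|_{\Sigma_g}$. The faces $P\times\{0\}$ and $P\times\{1\}$ of $\Sigma_g$ carry opposite orientations, so $f$ is a product of opposite twists along $c\times\{0\}$ and $c\times\{1\}$. Together these curves bound the part of $\Sigma_g$ lying over the inside of $c$. Hence $f\in\Tor_g$.

Choose $a\in\Irr(\cC)$ such that $a\ot a^*$ has a simple summand $y\not\cong\one$. Since $a\ot a^*$ is self-dual, there are split monomorphisms $p\colon y\to a\ot a^*$ and $q\colon y^*\to a\ot a^*$. Then $\varphi=(p\ot q)\circ\coev_y$ is nonzero, so the standard graph
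\[
\Gamma=G\big((a,\one,a,\one,\dots,\one),\varphi\big)
\]
gives a nonzero vector in a summand $V_{\bm a}$ with $a_2=\one$. Once the strands colored by $\one$ are erased and $\varphi$ is drawn out, $\Gamma$ is the dumbbell on the left of Figure~\ref{fig:dumbbell}.

The two loops of $\Gamma$ miss $c$, and the edge colored by $y$ crosses $c$ once. So $t$ fixes the loops and inserts one turn along $c$ into this edge. As $\Gamma$ misses $s_2$ and $c$ crosses $s_2$ once, $F(\Gamma)$ meets $D_2$ in a single strand, colored by $y$. By Lemma~\ref{lem:cut}(a) and (RT2), the nonzero vector $O(f)[\Gamma]$ lies in the sum of the $V_{\bm a}$ with $a_2\ne\one$. It is therefore not a multiple of $[\Gamma]$.
\end{proof}

\subsection{Pointed categories}

In this subsection, $\cC$ is pointed and $g\ge1$ is arbitrary. Each $V_{\bm a}$ is now a line. It is spanned by the vector of the unlink $\ell_1\cup\dots\cup\ell_g$ colored by $\bm a$, namely
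\begin{equation}\label{eq:basis}
e_{\bm a}=W_{a_1}(\ell_1)\cdots W_{a_g}(\ell_g)[\varnothing].
\end{equation}

For $x,y\in\Irr(\cC)$, the object $x\ot y$ is simple, so $\beta_{y,x}\beta_{x,y}$ is a scalar $b(x,y)=b(y,x)$. Thus changing a negative crossing of strands colored by $x$ and $y$ into a positive one multiplies a graph by $b(x,y)$. Doing this to a curl gives $b(x,x)=\theta_x^2$. We recover the standard formula (cf.~\cite{Del99}) for an oriented framed link $L\subset\bR^3$ with colors $x_j\in\Irr(\cC)$ and linking matrix $(n_{jk})$:
\begin{equation}\label{eq:link}
\langle L\rangle=\prod_j d_{x_j}\theta_{x_j}^{\,n_{jj}}\prod_{j<k}b(x_j,x_k)^{n_{jk}}.
\end{equation}
Indeed, the formula holds for framed unlinks, and every link can be turned into one by crossing changes. A change from negative to positive raises a linking number by $1$ or a framing by $2$, so it multiplies both sides by the same nonzero scalar.

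\begin{lemma}\label{lem:hom}
If $\cC$ is pointed, then $W_x(\gamma)$ depends only on $x$ and the class of $\gamma$ in $H_1(\Sigma_g,\bZ)$.
\end{lemma}

\begin{proof}
We have $W_x(\gamma)e_{\bm a}=[L]$, where $L$ is the link $\gamma\cup\ell_1\cup\dots\cup\ell_g$ colored by $x,a_1,\dots,a_g$. Let $k_i$ be the signed number of times $\gamma$ crosses $m_i$, and put $a_i'=a_i\ot x^{\ot k_i}$ in the group $\Irr(\cC)$. By Lemma~\ref{lem:cut}(a), $[L]$ is a multiple of $e_{\bm a'}$. Applying $\varepsilon$ gives the coefficient:
\begin{equation}\label{eq:W}
W_x(\gamma)\,e_{\bm a}=\frac{\langle L\rangle}{d_{a'_1}\cdots d_{a'_g}}\;e_{\bm a'}.
\end{equation}
By \eqref{eq:link}, the right side involves $\gamma$ only through the $k_i$, the linking numbers of $\gamma$ with the $\ell_i$, and the surface framing of $\gamma$. The first are values of the intersection form, and the others are values of the Seifert form of $\Sigma_g\subset\bR^3$. Both are bilinear forms on $H_1(\Sigma_g,\bZ)$.
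\end{proof}

\begin{lemma}\label{lem:pointed}
If $\cC$ is pointed, then $O(f)$ is a scalar for every $f\in\Tor_g$.
\end{lemma}

\begin{proof}
By (RT3) and Lemma~\ref{lem:hom}, $O(f)$ commutes with every curve operator. Orient $m_i$ so that it links $\ell_i\times\{\frac12\}$ positively. Then \eqref{eq:link} and \eqref{eq:W} give
\[
W_x(m_i)\,e_{\bm a}=d_x\,b(x,a_i)\,e_{\bm a}.
\]
By modularity, the vectors $v$ with $W_x(m_i)v=d_xv$ for all $x$ and $i$ are exactly the multiples of $e_{(\one,\dots,\one)}=[\varnothing]$. Hence $O(f)[\varnothing]=\lambda[\varnothing]$ for some $\lambda\in\bC$, and \eqref{eq:basis} gives $O(f)e_{\bm a}=\lambda e_{\bm a}$ for all $\bm a$.
\end{proof}

\subsection{The characterization}

\begin{thm}[{\cite[Thm.~3.3]{CNW26}}]\label{thm:main}
For a modular fusion category $\cC$, the following conditions are equivalent:
\begin{enumerate}
\item $\rho_g$ factors through $\Sp(2g,\bZ)$ in every genus $g\ge1$;
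\item it does so in every genus $g\ge3$;
\item it does so in at least one genus $g\ge3$;
\item it does so in genus $3$;
\item $\cC$ is pointed.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (a) $\Rightarrow$ (b) $\Rightarrow$ (d) $\Rightarrow$ (c) are trivial. Lemma~\ref{lem:move} gives (c) $\Rightarrow$ (e), and Lemma~\ref{lem:pointed} gives (e) $\Rightarrow$ (a).
\end{proof}

\begin{remark}
The same proof gives the congruence property of these representations. Let $\cC$ be pointed, and let $N\ge 1$ satisfy $\theta_x^N=1$ for all $x\in\Irr(\cC)$. The bicharacter $b(x,y)=\theta_{x\ot y}\theta_x^{-1}\theta_y^{-1}$ then satisfies $b^N=1$, so $x^{\ot N}\cong\one$ for all $x$ by modularity. By \eqref{eq:link} and \eqref{eq:W}, $W_x(\gamma)$ depends on $\gamma$ only through its class in $H_1(\Sigma_g,\bZ/N\bZ)$. The proof of Lemma~\ref{lem:pointed} now shows that $\rho_g$ kills every mapping class acting trivially on this group. In \cite[Sec.~2.3]{CNW26}, this conclusion is obtained from a theorem of Mennicke.
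\end{remark}

\end{document}
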